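\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{slproof}{\begin{proof}[Subproof]}{\end{proof}}
\setenumerate{label=\rm(\roman*)}

\newcommand{\ba}{\backslash}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathcal T}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Cross ratios in $3$-connected matroids]{Cross ratios in $3$-connected matroids:\\ from infinite fields to finite ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a $3$-connected matroid represented over an arbitrary field. We prove that if $M$ has sufficiently many cross ratios, then it has a large line, coline, free spike, free swirl or grid as a minor. It follows that, once these five minors are excluded, finitely many partial fields account for representability over every field. Among the matroids that remain, the representable ones are well-quasi-ordered, complex representability coincides with representability over a single prime field, and Rota's Conjecture holds for all fields, finite or infinite, with a bound that is independent of the field.
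\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 5$ be an integer. We say that a matroid is \emph{$n$-tame} if it has no minor isomorphic to
\begin{enumerate}[label=\rm(\alph*)]
\item the line $U_{2,n}$ or the coline $U_{n-2,n}$, or
\item the rank-$n$ free spike $\Lambda_n$ or the rank-$n$ free swirl $\Delta_n$.
\end{enumerate}
Let $\T_n$ be the class of $n$-tame matroids that also have no minor isomorphic to the cycle matroid of the $n\times n$ grid. Members of $\T_n$ need not be representable. Free spikes and free swirls are defined in Section~\ref{secchains}.

We show that, within $\T_n$, every field behaves like a finite field. For a non-empty collection $\mathcal F$ of fields, let $\mathcal M(\mathcal F)$ be the class of matroids representable over every field in $\mathcal F$.

\begin{theorem}\label{main}
Let $n\ge5$.
\begin{enumerate}
\item There is an integer $b(n)$ such that, for every non-empty collection $\mathcal F$ of fields, each excluded minor for $\mathcal M(\mathcal F)$ that belongs to $\T_n$ has at most $b(n)$ elements.
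\item The members of $\T_n$ that are representable over at least one field are well-quasi-ordered by the minor relation.
\item For every field $\F$, there is a finite field over which all the $\F$-representable members of $\T_n$ are representable.
\item There is a prime $p$ such that a member of $\T_n$ is $\mathbb C$-representable if and only if it is $\GF(p)$-representable.
\end{enumerate}
\end{theorem}

All four parts come from one structural result. A \emph{cross ratio} of a represented matroid is a scalar $x\notin\{0,1\}$ such that some four-element minor is represented, up to row operations and scaling and permuting columns, by
$\left[\begin{smallmatrix}1&0&1&1\\0&1&1&x\end{smallmatrix}\right]$.

\begin{theorem}\label{cross}
For each $n\ge5$, there is an integer $c(n)$ such that every representation, over any field, of a $3$-connected member of $\T_n$ has at most $c(n)$ cross ratios.
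\end{theorem}

\subsection*{Background and motivation}
Brettell, Whittle and Williams~\cite{BWW} give two reasons for studying detachable pairs. One is to bound the size of excluded minors for classes of representable matroids. The other is to extend, to further collections of fields, the descriptions of $\mathcal M(\mathcal F)$ found by Tutte~\cite{Tutte} when $\GF(2)\in\mathcal F$ and by Whittle~\cite{Whittle} when $\GF(3)\in\mathcal F$. In those descriptions, a short list of partial fields accounts for representability over all fields at once. Exact results of either kind are obtained one class at a time, and at considerable cost; see~\cite{BOSW} for a recent example.

We treat both questions qualitatively, for all fields simultaneously. Theorem~\ref{main}(i) addresses the first, and the next theorem addresses the second. For a non-zero commutative ring $R$, let $\mathbb P(R)$ be the partial field consisting of zero and the units of $R$.

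\begin{theorem}\label{list}
For each $n\ge5$, there is a finite set $\mathcal R$ of finitely generated rings such that, for every field $\F$, a $3$-connected member of $\T_n$ is $\F$-representable if and only if it is $\mathbb P(R)$-representable for some $R\in\mathcal R$ that has a homomorphism to $\F$.
\end{theorem}

For a single finite field, with bounds depending on that field, parts (i) and (ii) of Theorem~\ref{main} follow from work of Geelen, Gerards and Whittle~\cite{GGW02,GGW07,GW02}. There only the grid has to be excluded, and the same authors have announced proofs that dispense with this too~\cite{GGW14}. Over infinite fields, excluding a grid is not enough. There are infinite antichains of representable spikes~\cite{GGW02}, and infinitely many spikes are excluded minors for real representability~\cite{Lazarson}. Indeed, every real-representable matroid is a minor of an excluded minor for real representability~\cite{MNW}.

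The hope that much of the theory for finite fields survives when uniform matroids and spikes are controlled is due to Geelen, Gerards and Whittle; see~\cite{Geelen}. The closest result to Theorem~\ref{cross} is that of Geelen and Whittle~\cite{GW13}, who proved that a $3$-connected $n$-tame matroid has boundedly many inequivalent representations over each finite field. Their work bounds the number of \emph{algebraically independent} cross ratios, and we make essential use of it. It does not bound the number of cross ratios: for example, it places no restriction on the numbers that occur in a matroid with a unique rational representation.

For $n\ge7$, none of the four minors in (a) and (b) can be omitted from Theorem~\ref{cross}. Generic real representations of lines, colines, free spikes and free swirls have arbitrarily many cross ratios, and these matroids have branch-width at most three. Free spikes are $\GF(4)$-representable while $\Delta_n$ is not, and free swirls are $\GF(5)$-representable while $\Lambda_n$ is not. Hence each of the four families avoids the other three minors.

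We have not been able to omit the grid. Doing so in Theorem~\ref{main}(ii) would, in particular, show that all graphic matroids are well-quasi-ordered. In the proof of Theorem~\ref{cross}, the grid serves only to bound the branch-width of the matroid $M'$ in Proposition~\ref{two}. An analogue, for $n$-tame represented matroids, of the Bounded Canopy Conjecture (see~\cite{MWZ}) would therefore remove it. We also note that our proof gives no explicit values for $b(n)$ or $c(n)$.

\subsection*{The structure of the paper}
The main task is to show that two small represented minors can always be retained in a minor of bounded size. Over a finite field, one takes a long sequence of nested separations, finds two that look alike, and removes what lies between them; see~\cite{GGW02,GHW,HvZ}. This argument depends on the size of the field, and in general so does its conclusion~\cite{HvZ}.

After some preliminaries, Section~\ref{secpaths} describes nested separations by linear equations, and Section~\ref{secchains} identifies equations that force a free spike or a free swirl. In Section~\ref{secswitch}, we show that many opportunities to reroute across nested separations yield either one of the four forbidden minors, or a second way of obtaining a given minor. This replaces the counting argument, and we complete the main task in Section~\ref{secretain}. The three theorems are proved in Section~\ref{secmain}.

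\section{Preliminaries}

Undefined matroid terminology is as in~\cite{Oxley}. We write $[m]$ for $\{1,\dotsc,m\}$. Throughout, $n\ge5$.

\subsection*{Represented matroids}
An \emph{$\F$-represented matroid} $M$ consists of a finite set $E$ and a subspace $U$ of $\F^E$, whose members are the \emph{dependencies} of $M$. We fix vectors $v_e$, for $e\in E$, such that $U=\{u:\sum u_ev_e=0\}$, and write $\spn X$ for the span of $\{v_e:e\in X\}$. Matroid terms refer to the matroid of these vectors. Two represented matroids on the same set are \emph{equivalent} if they differ only by non-zero scalings of the coordinates.

To contract $e$, we forget the coordinate $u_e$. To delete $e$, we first impose $u_e=0$. The dual $M^*$ has dependency space $U^\perp$. Thus the cocircuits of $M$ are the minimal supports of non-zero functionals that vanish on $U$. If $U=\{(f_e(z))_{e\in E}:z\in V\}$ for some functionals $f_e$ on a space $V$, then these functionals represent $M^*$.

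For $Z\subseteq E$ and a set $S$, to \emph{resolve $Z$ by $S$} is to contract $Z\cap S$ and delete $Z-S$. Every minor can be obtained with $Z\cap S$ independent and $Z-S$ coindependent. In that case, a subset $B$ of $E-Z$ is a basis of the minor if and only if $B\cup(Z\cap S)$ is a basis of $M$.

\subsection*{Connectivity}
Let $U_X$ denote the space of dependencies supported in $X$. The connectivity function of $M$ is given by
\[
\lambda(X)=\dim(\spn X\cap\spn{E-X})=\dim U/(U_X+U_{E-X}).
\]
For disjoint sets $X$ and $Y$, let $\kappa(X,Y)$ be the minimum of $\lambda(X')$ over all $X'$ with $X\subseteq X'\subseteq E-Y$. Neither $\lambda$ nor $\kappa$ increases on taking minors.

\begin{theorem}[Tutte's Linking Theorem; see {\cite[Section~8.5]{Oxley}}]
If $X$ and $Y$ are disjoint subsets of $E(M)$, then $M$ has a minor on $X\cup Y$ in which $\lambda(X)=\kappa_M(X,Y)$.
\end{theorem}

We also need three results on branch-width.

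\begin{theorem}\label{width}
\leavevmode
\begin{enumerate}
\item Matroids with no $U_{2,n}$-, $U_{n-2,n}$- or $n\times n$ grid minor have branch-width bounded in terms of $n$ {\rm\cite{GGW07}}.
\item The matroids of branch-width at most $k$ that are representable over a fixed finite field are well-quasi-ordered {\rm\cite{GGW02}}.
\item A minor-closed class of matroids representable over a fixed finite field has finitely many excluded minors of branch-width at most $k$ {\rm\cite{GW02}}.
\end{enumerate}
\end{theorem}

\subsection*{Retaining a minor}
Let $N$ be a represented matroid with $E(N)\subseteq E(M)$. An \emph{$N$-labelling} of $M$ is a partition $(C,D)$ of $E(M)-E(N)$ such that $M/C\ba D$ is equivalent to $N$. In contrast with~\cite{BWW}, both the ground set and the representation of $N$ must be retained.

Suppose $(C,D)$ is the unique $N$-labelling of $M$. Since deletion and contraction agree on loops and coloops, $C$ is independent and $D$ is coindependent. Moreover, resolving a subset of $C\cup D$ by $C$ gives a matroid that again has a unique $N$-labelling.

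\subsection*{Freedom}
The following notions are from~\cite{GOVW}. An element $e$ is \emph{fixed} in $M$ if $M$ has no extension by an element $e'$ in which $\{e,e'\}$ is independent and swapping $e$ with $e'$ is an automorphism. In that case, a representation of $M\ba e$ extends to $M$ in at most one way, up to scaling the new vector. A $3$-connected matroid with at least four elements is \emph{totally free} if neither it nor its dual has a fixed element whose deletion is a series extension of a $3$-connected matroid.

\begin{theorem}[Geelen and Whittle~\cite{GW13}]\label{free}
There are only finitely many totally free $n$-tame matroids.
\end{theorem}

\begin{lemma}\label{trdeg}
There is an integer $\delta(n)$ such that the cross ratios of a $3$-connected $n$-tame represented matroid generate a field of transcendence degree at most $\delta(n)$ over its prime field.
\end{lemma}

\begin{proof}
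Let $z\ge3$ bound the size of a totally free $n$-tame matroid. Let $M$ be a $3$-connected $n$-tame $\F$-represented matroid. We may assume that $\F$ is algebraically closed. Say that $M$ is \emph{defined over} a subfield $\K$ if it is equivalent to a matroid given by a matrix over $\K$. Then $M^*$ is also defined over $\K$, and the cross ratios of $M$ lie in $\K$. We show, by induction on $|E(M)|$, that $M$ is defined over an algebraically closed subfield of transcendence degree at most $z^2$.

This is clear when $|E(M)|\le z$. Otherwise, up to duality, $M$ has a fixed element $e$ such that $M\ba e$ is a series extension of a $3$-connected minor. By induction, this minor is defined over a suitable field $\K$. So is $M\ba e$, because the two coordinates of a series pair are in the same non-zero ratio in all dependencies. Thus $M$ is equivalent to the matroid of a matrix $[A\,|\,v]$, where $A$ is over $\K$ and some entry of $v$ is $1$. If $\sigma$ is an automorphism of $\F$ that fixes $\K$, then $[A\,|\,\sigma v]$ represents the same matroid, so $\sigma v=v$. As $\K$ is algebraically closed, the entries of $v$ lie in $\K$.
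\end{proof}

\section{Linked paths}\label{secpaths}

In this section, we find long sequences of nested separations, and describe how dependencies pass along them.

\begin{definition}
Let $(Z_0,Z_1,\dotsc,Z_{m+1})$ be a partition of $E(M)$ into non-empty sets, and let $X_j=Z_0\cup\dotsb\cup Z_j$. The partition is a \emph{linked path} of \emph{length} $m$ and \emph{order} $d$ if
\[
\lambda(X_0)=\dotsb=\lambda(X_m)=\kappa(Z_0,Z_{m+1})=d.
\]
Its \emph{blocks} are $Z_1,\dotsc,Z_m$, and its \emph{interior} is their union $Z$. A \emph{linking} is an independent set $I\subseteq Z$ such that $Z-I$ is coindependent, and $\lambda(Z_0)=d$ in the minor obtained by resolving $Z$ by $I$.
\end{definition}

By Tutte's Linking Theorem, a linking always exists. Retaining only some of the sets $X_j$ gives another linked path of order $d$, which we call a \emph{concatenation}. The restriction of a linking to the interior of a concatenation is again a linking.

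\begin{lemma}\label{long}
Let $k$, $m$ and $s$ be positive integers. If $M$ is a sufficiently large matroid of branch-width at most $k$, and $|Q|\le s$, then $M$ has a linked path of length $m$ and order at most $k$ whose interior avoids $Q$.
\end{lemma}

\begin{proof}
By~\cite{GGW02}, $M$ has a linked branch-decomposition of width at most $k$. Its tree has a long path, whose edges display sets $A_1\subsetneq A_2\subsetneq\dotsb$. As the decomposition is linked, $\kappa(A_i,E-A_j)$ is the minimum of $\lambda(A_i),\dotsc,\lambda(A_j)$ whenever $i<j$. By passing to a long subpath, we may assume that $A_i\cap Q$ is constant. A sufficiently long sequence from $\{0,\dotsc,k\}$ has $m+1$ equal terms with no smaller term between them: either its least value occurs $m+1$ times, or we can apply induction to a long run avoiding that value. The corresponding sets $A_i$ give the required path.
\end{proof}

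For the rest of the section, we fix a linked path of length $m$ and order $d$ in a represented matroid $M$. Let $W_j=\spn{X_j}\cap\spn{E-X_j}$, and, for $j\in[m]$, let
\[
T_j=\Big\{(w,u,w')\in W_{j-1}\oplus\F^{Z_j}\oplus W_j : w+\sum_{e\in Z_j}u_ev_e=w'\Big\}.
\]
A vector $u\in\F^E$ is a dependency if and only if there are $w_j\in W_j$ such that
\[
w_0=\sum_{e\in Z_0}u_ev_e,\qquad w_m=-\sum_{e\in Z_{m+1}}u_ev_e,
\]
and $(w_{j-1},u|Z_j,w_j)\in T_j$ for each $j\in[m]$. In that case $w_j=\sum_{e\in X_j}u_ev_e$, and we call $w_0,\dotsc,w_m$ the \emph{states} of $u$.

\begin{lemma}\label{normal}
Let $I$ be a linking. Then $W_0,\dotsc,W_m$ can be identified with a single space $W$ so that each $T_j$ is defined by equations
\begin{equation}\label{eqblock}
w'=w+\sum_y u_ya_y,\qquad u_x=b_x(w)+\sum_yR_{xy}u_y,
\end{equation}
where $x$ ranges over $Z_j\cap I$ and $y$ over $Z_j-I$, and where $a_y\in W$, $b_x\in W^*$ and $R_{xy}\in\F$. Moreover, $r(X_j)=r(Z_0)+|I\cap X_j|$.
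\end{lemma}

\begin{proof}
Let $V$ be the space of dependencies that vanish on $Z-I$, and let $U'$ be its projection onto $Z_0\cup Z_{m+1}$. As $I$ is a linking, the space $W=U'/(U'_{Z_0}+U'_{Z_{m+1}})$ has dimension $d$. If $u\in V$ has $w_j=0$, then $u|X_j$ and $u|(E-X_j)$ both lie in $V$, so $u$ maps to zero in $W$. Hence the surjection $V\to W$ factors through $u\mapsto w_j$. Since $\dim W_j=d$, this yields an isomorphism $W_j\to W$, by which we identify the two spaces. Now all the states of a member of $V$ are equal, and every vector of $W$ occurs as such a state.

Suppose $(w,u,w')\in T_j$ and $u$ vanishes on $Z_j-I$. Extend $u$ over $X_{j-1}$ using a member of $V$ with state $w$, and over $E-X_j$ using one with state $w'$. The result lies in $V$, so $w=w'$. If also $w=0$, then $u=0$, as $I$ is independent. Thus the map $(w,u,w')\mapsto(w,u|(Z_j-I))$ is injective on $T_j$. Its image contains every pair $(w,0)$. Since $Z-I$ is coindependent, every vector on $Z-I$ extends to a dependency, so the map is also surjective. Hence $w'$ and each $u_x$ are linear functions of $w$ and the $u_y$, and these functions have the form~\eqref{eqblock}.

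Finally, a dependency supported in $X_j$ has $w_j=0$. By~\eqref{eqblock}, its coordinates on $(X_j\cap Z)-I$ are arbitrary, and they determine it up to a member of $U_{Z_0}$. The formula for $r(X_j)=|X_j|-\dim U_{X_j}$ follows.
\end{proof}

The next proof uses the exterior-algebra argument for the skew form of Bollob\'as's inequality~\cite{Frankl,Lovasz}.

\begin{lemma}\label{bases}
Suppose $m\ge4^d$. Let $I$ be a linking, and let $B_1$ and $B_2$ be bases of $M$. Then there is a non-empty union $Y$ of consecutive blocks such that $(B_1-Y)\cup(I\cap Y)$ and $(B_2-Y)\cup(I\cap Y)$ are bases.
\end{lemma}

\begin{proof}
For a basis $B$, let $L_i(B)=\spn{B\cap X_i}\cap W_i$ and $L_i'(B)=\spn{B-X_i}\cap W_i$. Expanding vectors in the basis $B$ shows that
\[
W_i=L_i(B)\oplus L'_i(B)\quad\text{and}\quad \spn{X_i}=\spn{B\cap X_i}\oplus L_i'(B).
\]
Identify each $W_i$ with $W$ as in Lemma~\ref{normal}.

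Suppose that $W=L_i(B)\oplus L_j'(B)$, where $i<j$. Let $Y=X_j-X_i$ and $B'=(B-Y)\cup(I\cap Y)$. As $L'_i(B)$ and $L_j'(B)$ have the same dimension, $|B\cap Y|=r(X_j)-r(X_i)=|I\cap Y|$. A dependency supported in $B'$ has $w_i=w_j\in L_i(B)\cap L_j'(B)=\{0\}$. Its restrictions to $X_i$, $Y$ and $E-X_j$ are therefore dependencies supported in independent sets, so they are zero. Hence $B'$ is a basis.

In the exterior algebra of $W\oplus W$, let $\alpha_i$ be the product of a basis of $L_i(B_1)\oplus L_i(B_2)$, and let $\beta_i$ be the product of a basis of $L_i'(B_1)\oplus L_i'(B_2)$. The top-degree coefficients of $\alpha_i\wedge\beta_j$ form an $(m+1)\times(m+1)$ matrix of rank at most $4^d$ with no zero on its diagonal. It cannot be triangular, so it has a non-zero entry with $i<j$. For this pair, the previous paragraph applies to both bases.
\end{proof}

\section{Spikes and swirls}\label{secchains}

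In this section, we describe the form in which free spikes and free swirls will arise. Both are matroids on the edges of an $n$-cycle in which each edge has been doubled; the $n$ pairs of parallel edges are the \emph{legs}. A set is independent in the \emph{free spike} $\Lambda_n$ if it contains at most one cycle, and is independent in the \emph{free swirl} $\Delta_n$ if each of its components contains at most one cycle. Both matroids are self-dual, so the class of $n$-tame matroids is closed under duality.

\begin{definition}
Let $\theta\in\F$, let $r_1,\dotsc,r_h\in\F-\{0,\theta\}$, and let $L$ be a subspace of $\F^2$. The \emph{chain} with these parameters is the represented matroid on $\{x_1,y_1,\dotsc,x_h,y_h\}$ in which $u$ is a dependency if and only if, for some $p\in\F$,
\[
\Big(p,\sum_{i\in[h]}u_{y_i}\Big)\in L\quad\text{and}\quad u_{x_j}=p+\theta\sum_{i<j}u_{y_i}+r_ju_{y_j}\ \text{ for all }j\in[h].
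\]
The chain is \emph{closed} if $L$ is spanned by a vector $(1,\mu)$ with $1+\theta\mu\ne0$. We write $t_j=1-\theta/r_j$.
\end{definition}

\begin{lemma}\label{chain}
Consider a closed chain with $h=n+2^n$. Suppose that, for each non-empty $J\subseteq[h]$, we have $\sum_{j\in J}r_j^{-1}\ne0$ if $\theta=0$, and $\prod_{j\in J}t_j\ne1$ if $\theta\ne0$. Then the chain has a $\Lambda_n$- or $\Delta_n$-minor.
\end{lemma}

\begin{proof}
For $i\in\{n,\dotsc,h\}$, let $M_i$ be the minor obtained by deleting $x_j$ and contracting $y_j$ when $n<j\le i$, and deleting $y_j$ and contracting $x_j$ when $j>i$.

First, suppose $\theta=0$. Then $M_i^*$ is represented by the functionals $z_j$ and $z_j+p/r_j$, for $j\in[n]$, on the space of all $(z_1,\dotsc,z_n,p)$ with
\[
z_1+\dotsb+z_n=\mu_ip,\qquad\text{where }\mu_i=\mu+\sum_{n<j\le i}r_j^{-1}.
\]
Each of these $n$ pairs is collinear with $p$, and $z_1,\dotsc,z_n$ form a circuit modulo $p$. So $M_i^*$ is a tipless spike. A transversal of its legs is dependent only if $-\mu_i$ is the sum of a subfamily of $r_1^{-1},\dotsc,r_n^{-1}$. There are at most $2^n$ such sums, while the $2^n+1$ scalars $\mu_i$ are distinct. Hence some $M_i^*$ is isomorphic to $\Lambda_n$.

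Now suppose $\theta\ne0$, so that $t_j\notin\{0,1\}$. Put $p_j=p+\theta(u_{y_1}+\dotsb+u_{y_j})$. Then $p_h=(1+\theta\mu)p_0$, and
\[
\theta u_{y_j}=p_j-p_{j-1},\qquad(\theta/r_j)u_{x_j}=p_j-t_jp_{j-1}.
\]
Thus $M_i^*$ is represented by the functionals $p_j-p_{j-1}$ and $p_j-t_jp_{j-1}$, for $j\in[n]$, on the space of all $(p_0,\dotsc,p_n)$ with
\[
p_n=\beta_ip_0,\qquad\text{where }\beta_i=(1+\theta\mu)\prod_{n<j\le i}t_j^{-1}\neq0.
\]
This is the frame matroid of a doubled $n$-cycle with gains in $\F^\times$. No leg is balanced, and a cycle of length $n$ is balanced only if $\beta_i$ is the product of a subfamily of $t_1,\dotsc,t_n$. The $2^n+1$ scalars $\beta_i$ are distinct, so some $M_i^*$ is isomorphic to $\Delta_n$.
\end{proof}

\section{Switches}\label{secswitch}

We now show that a unique $N$-labelling cannot be a linking that admits many independent changes. The bound depends on neither $N$ nor the field. Let
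\[
h=n+2^n,\qquad m_1=(d+1)(3h+5),\qquad f(n,d)=(d+1)\,n^{2d(d+1)}\,m_1.
\]

\begin{proposition}\label{switch}
Let $M$ be an $n$-tame represented matroid with a unique $N$-labelling $(C,D)$. Suppose $M$ has a linked path of length $m$ and order $d$, whose interior $Z$ avoids $E(N)$, such that
\begin{enumerate}[label=\rm(\alph*)]
\item $C\cap Z$ is a linking, and
\item for each block, there is another linking that differs from $C\cap Z$ only on that block.
\end{enumerate}
Then $m<f(n,d)$.
\end{proposition}

\begin{proof}
Towards a contradiction, suppose $m\ge f(n,d)$. Let $Q=E(N)$. Apply Lemma~\ref{normal} to $C\cap Z$, and put $R'_{xy}=R_{xy}-b_x(a_y)$. The second equation of~\eqref{eqblock} can then be written as $u_x=b_x(w')+\sum_yR'_{xy}u_y$. We begin with the shortest-cycle argument familiar from matroid intersection.

\begin{sublemma}\label{cycle}
Each block has distinct elements $x_1,\dotsc,x_\ell\in C$ and $y_1,\dotsc,y_\ell\in D$, where $1\le\ell\le d+1$, such that, with subscripts modulo $\ell$,
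\[
R_{x_iy_{i'}}\ne0\iff i'=i,\qquad R'_{x_iy_{i'}}\ne0\iff i'=i+1.
\]
\end{sublemma}

\begin{slproof}
Let $I$ be the other linking given by (b) for the block $Z_j$. Let $X=(C-I)\cap Z_j$ and $Y=(I-C)\cap Z_j$. By the rank formula in Lemma~\ref{normal}, $|X|=|Y|>0$. By the same lemma applied to $I$, a triple $(w,u,w')\in T_j$ is zero whenever $u$ vanishes outside $I$ and one of $w$ and $w'$ is zero. Hence $R[X,Y]$ and $R'[X,Y]$ are non-singular.

Form a digraph on $X\cup Y$ with an arc $y\to x$ when $R_{xy}\ne0$, and an arc $x\to y$ when $R'_{xy}\ne0$. Every vertex has an outgoing arc, so there is a shortest directed cycle $y_1x_1\dotsm y_\ell x_\ell$. It has no chords, which gives the displayed conditions. The matrix with entries $b_{x_i}(a_{y_{i'}})=R_{x_iy_{i'}}-R'_{x_iy_{i'}}$, for $2\le i,i'\le\ell$, is triangular with non-zero diagonal. So $\ell-1\le d$.
\end{slproof}

\begin{sublemma}\label{few}
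Up to non-zero scalars, there are at most $n^d$ vectors $a_y$, and at most $n^d$ functionals $b_x$.
\end{sublemma}

\begin{slproof}
Deleting $Z_0\cup Z_{m+1}$ imposes $w_0=w_m=0$. If we also contract $C\cap Z$, we obtain a minor represented by the vectors $a_y$. If, instead, we contract $Z_0\cup Z_{m+1}$ and delete $D\cap Z$, we obtain a minor whose dual is represented by the functionals $b_x$. A simple matroid of rank at most $d$ with no $U_{2,n}$-minor has fewer than $n^d$ elements, as one sees by contracting a point and using induction.
\end{slproof}

By \ref{cycle} and \ref{few}, there are $m_1$ blocks whose cycles have the same $\ell$ and, after scaling coordinates, the same vectors $a_i=a_{y_i}$ and functionals $b_i=b_{x_i}$. Resolve by $C$ all the elements of $E(M)-Q$ that are not on these cycles, and number the surviving blocks $1,\dotsc,m_1$. The $j$th of them has equations
\begin{equation}\label{eqcycle}
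w'=w+\sum_{i\in[\ell]}u_{y_i}a_i,\qquad u_{x_i}=b_i(w)+r_ju_{y_i},
\end{equation}
where the scalars $r_j$ are as follows.

If $\ell=1$, let $\theta=b_1(a_1)$. Then $r_j\notin\{0,\theta\}$, by~\ref{cycle}. If $\ell\ge2$, then $R_{x_iy_i}=b_i(a_i)$, and $b_i(a_{i'})\ne0$ precisely when $i'\in\{i,i+1\}$. By further scaling we may assume, for some $t\ne0$, that
\[
b_i(a_i)=1\text{ for all }i,\qquad b_1(a_2)=-t,\qquad b_i(a_{i+1})=-1\text{ for }2\le i\le\ell.
\]
So $r_j=1$ for all $j$, and we let $\theta=1-t$. In either case, put $t_j=1-\theta/r_j$.

For $S\subseteq[\ell]$, let $A_S$ be the span of $\{a_i:i\in S\}$. Let $S_0=\{2,\dotsc,\ell\}$, and let $W'$ be the subspace of $W$ on which $b_i$ vanishes for every $i\in S_0$. By the triangularity noted in~\ref{cycle}, $W=W'\oplus A_{S_0}$. Let $\pi$ be the projection onto $W'$, and put $a=a_1+\dotsb+a_\ell$ and $b=b_1\pi$. Then $a\in W'$, so $\pi(a_1)=a$ and $b(a)=\theta$.

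What remains of $Z_0\cup Z_{m+1}$ imposes a linear condition $(u|Q,w,w')\in H$, where $w$ and $w'$ are the first and last states, and $H$ is a subspace of $\F^Q\oplus W\oplus W$. For a linear map $\gamma$ on $W$, let $N(\gamma)$ be the represented matroid on $Q$ with dependencies
\[
\{u:(u,w,\gamma w)\in H\text{ for some }w\in W\}.
\]
A block resolved by $C$ imposes $w'=w$, so $N(1)$ is equivalent to $N$. To \emph{switch} a block is to delete each $x_i$ and contract each $y_i$. Switching the $j$th block imposes $w'=g_jw$, where $g_j=1-r_j^{-1}\sum_ia_ib_i$. Let $\gamma_j=g_j^{\ell}$. Let $A=A_{[\ell]}$, and let $K$ be the subspace on which every $b_i$ vanishes.

\begin{sublemma}\label{gamma}
If $\theta=0$, then $\gamma_j=1-r_j^{-1}ab$. If $\theta\ne0$, then $a_1,\dotsc,a_\ell$ are independent, $W=A\oplus K$, and $\gamma_j$ acts as $t_j$ on $A$ and as the identity on $K$.
\end{sublemma}

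\begin{slproof}
This is immediate when $\ell=1$, so let $\ell\ge2$. Then $g_j=g$ is independent of $j$. We have $ga_2=ta_1$, and $ga_{i+1}=a_i$ for $i\in S_0$. If $\theta=0$, then $t=1$, so
\[
g^\ell-1=(1+g+\dotsb+g^{\ell-1})(g-1)=-a(b_1+\dotsb+b_\ell).
\]
Here $b_1+\dotsb+b_\ell=b$, as both functionals vanish on $A_{S_0}$ and agree with $b_1$ on $W'$. If $\theta\neq0$, then evaluating $b_1,\dotsc,b_\ell$ on $a,a_2,\dotsc,a_\ell$ gives a non-singular triangular matrix. So the $a_i$ are independent and $W=A\oplus K$. Finally, $g$ fixes $K$ pointwise and $g^\ell a_i=ta_i$.
\end{slproof}

Let $J$ be a non-empty set of at most $h$ blocks. We obtain $N(\prod_{j\in J}\gamma_j)$ by switching the blocks in $J$ when $\ell=1$, or any $\ell|J|$ blocks when $\ell\ge2$, and resolving the others by $C$. Since the $N$-labelling is unique,
\begin{equation}\label{equnique}
N\Big(\prod_{j\in J}\gamma_j\Big)\text{ is not equivalent to }N(1).
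\end{equation}
In particular, $\prod_{j\in J}\gamma_j\ne1$. So, by~\ref{gamma}, any $h$ of the scalars $r_j$ satisfy the hypothesis of Lemma~\ref{chain}. It remains to find a closed chain with such parameters as a minor.

\begin{sublemma}\label{build}
Let $Q_0\subseteq Q$ and $S,S'\subseteq[\ell]$. Let $L$ be the set of pairs $(b(z),c)$, with $z\in W'$ and $c\in\F$, such that
\[
(0,z,z+ca)\in H+(\F^{Q_0}\oplus A_S\oplus A_{S'}).
\]
Then $3h+3$ blocks suffice to obtain, as a minor, a chain whose parameters are $\theta$, $L$, and $h$ of the scalars $r_j$.
\end{sublemma}

\begin{slproof}
By~\eqref{eqcycle}, a block can be used in each of the following ways.
\begin{itemize}
\item[$\mathsf A_S$:] Contract each $x_i$, contract $y_i$ for $i\in S$, and delete the other $y_i$. This imposes $w'-w\in A_S$.
\item[$\mathsf B$:] Contract $x_1$ and delete everything else. This imposes $w'=w\in W'$.
\item[$\mathsf E$:] Keep $x_1$ and $y_1$, and resolve the rest by $C$. This imposes $w'=w+u_{y_1}a_1$ and $u_{x_1}=b_1(w)+r_ju_{y_1}$.
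\end{itemize}
Use the blocks in the order $\mathsf A_S\,\mathsf B\,(\mathsf E\,\mathsf A_{S_0}\mathsf B)^h\,\mathsf A_{S'}$, resolve any further blocks by $C$, and resolve $Q$ by $Q_0$. The state after the first $\mathsf B$ is some $z\in W'$. Since $\mathsf A_{S_0}\mathsf B$ applies $\pi$ to the state, each $\mathsf E\,\mathsf A_{S_0}\mathsf B$ adds $u_{y_1}a$ to it. So we obtain the equations of a chain with $p=b(z)$. The state before $\mathsf A_{S'}$ is $z+ca$, where $c$ is the sum of the $h$ coordinates $u_{y_1}$, and the remaining conditions say that $(p,c)\in L$.
\end{slproof}

\begin{sublemma}\label{additive}
If $\theta=0$, then the chain can be chosen to be closed.
\end{sublemma}

\begin{slproof}
Let $P$ be the represented matroid whose dependencies are the vectors $(u,\alpha,\alpha',b(z),c)$ in $\F^Q\oplus\F^{S_0}\oplus\F^{S_0}\oplus\F^2$ such that $z\in W'$ and
\[
\Big(u,\ z+\sum_{i\in S_0}\alpha_ia_i,\ z+ca+\sum_{i\in S_0}\alpha_i'a_i\Big)\in H.
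\]
Let $e$ and $e'$ be its last two elements, in that order. The dependency space of every minor of $P$ on $\{e,e'\}$ occurs as $L$ in~\ref{build}.

Suppose $e$ is a coloop of $P$. If $(u,w,w')\in H$ and $w'-w\in\F a$, then, taking $z=\pi w$, we see that $b(w)=0$, so $\gamma_1w=w$. Hence $N(\gamma_1)=N(1)$, contradicting~\eqref{equnique}.

Suppose $e'$ is a loop of $P$. Then $H$ contains a triple $(0,z,z+a)$ with $b(z)=0$. By adding multiples of it to a triple $(u,w,w')$, we can change $w'-w$ by any multiple of $a$ while fixing $u$ and $b(w)$. Again $N(\gamma_1)=N(1)$; a contradiction.

So $P$ has a basis that contains $e'$ and avoids $e$. Resolving $E(P)-\{e,e'\}$ by this basis gives a minor in which $\{e'\}$ is a basis. Its dependency space is spanned by a vector $(1,\mu)$, as required.
\end{slproof}

\begin{sublemma}\label{multiplicative}
If $\theta\ne0$, then, after switching at most $2d$ blocks, the chain can be chosen to be closed.
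\end{sublemma}

\begin{slproof}
Let $H'$ be the space of triples $(u,w,w')\in\F^Q\oplus A\oplus A$ such that $(u,w+z,w'+z)\in H$ for some $z\in K$. Using the basis $a_1,\dotsc,a_\ell$, regard $H'$ as the dependency space of a represented matroid $P$ on the union of $Q$ and two copies of $[\ell]$. By~\ref{gamma}, the dependencies of $N(\gamma_1)$ are the vectors $u$ such that $(u,w,t_1w)\in H'$ for some $w\in A$.

If no component of $P$ meets both copies of $[\ell]$, then $N(\gamma_1)$ is obtained from $N(1)$ by scaling, by $t_1$, the coordinates in the components that meet the second copy. This contradicts~\eqref{equnique}. So some cocircuit of $P$ meets both copies. That is, there is a functional $(\phi_Q,\phi,\phi')$ of minimal support that vanishes on $H'$, where $\phi\neq0$ and $\phi'\ne0$.

We next arrange that $\phi(a)$ and $\phi'(a)$ are non-zero. This already holds if $\ell=1$, so let $\ell\ge2$. Each $b_ig$ is a non-zero multiple of $b_{i+1}$. Hence $b_i(g^ja)\ne0$ precisely when $i+j\equiv1\pmod\ell$, and so any $\ell$ consecutive vectors $g^ja$ span $A$. Choose $j,j'\in\{0,\dotsc,\ell-1\}$ with $\phi(g^{-j}a)\ne0$ and $\phi'(g^{j'}a)\ne0$. Switch the first $j$ and the last $j'$ blocks, and absorb them into $H$. This replaces each triple $(u,w,w')$ of $H$, or of $H'$, by $(u,g^jw,g^{-j'}w')$, and replaces our functional by $(\phi_Q,\phi g^{-j},\phi'g^{j'})$. Its support is still minimal, because $g$ permutes the $a_i$ up to scalars. At least $3h+3$ blocks remain.

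Let $Q_0$, $S$ and $S'$ be the sets of coordinates on which $\phi_Q$, $\phi$ and $\phi'$ vanish. By minimality of the support, $H'+(\F^{Q_0}\oplus A_S\oplus A_{S'})$ is the kernel of $(\phi_Q,\phi,\phi')$. Now $W'=\F a\oplus K$, and $b$ vanishes on $K$. So the subspace $L$ of~\ref{build} consists of the pairs $(p,c)$ such that
\[
p\,\phi(a)+(p+\theta c)\,\phi'(a)=0.
\]
It is spanned by a vector $(1,\mu)$ with $1+\theta\mu=-\phi(a)/\phi'(a)\ne0$.
\end{slproof}

By \ref{additive}, \ref{multiplicative} and Lemma~\ref{chain}, $M$ has a $\Lambda_n$- or $\Delta_n$-minor. This contradiction completes the proof.
\end{proof}

\section{Retaining two minors}\label{secretain}

In this section, we show that two small minors can be retained in a small $3$-connected minor. First, we remove the assumption that the labelling is a linking.

\begin{lemma}\label{agree}
There is an integer $f_1(n,d)$ with the following property. Let $M$ be an $n$-tame represented matroid with a unique $N$-labelling $(C,D)$. Let $I$ be a linking of a linked path of order $d$ whose interior avoids $E(N)$. Then $C$ and $I$ differ on fewer than $f_1(n,d)$ blocks.
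\end{lemma}

\begin{proof}
Suppose they differ on sufficiently many blocks. By concatenating, we may assume that they differ on every block. For $i<j$, let $\rho(i,j)$ be the value of $\lambda(X_i)$ after resolving $X_j-X_i$ by $C$. Then $0\le\rho(i,j)\le d$. By Ramsey's Theorem, we may concatenate again so that $\rho(i,j)=d'$ for all $i<j$, and the length is $m=(4^d+1)f(n,d)+1$.

Call $Z_j$ a \emph{spacer} if $j\equiv1\pmod{4^d+1}$. The first and last blocks are spacers. The other blocks form $f(n,d)$ runs of $4^d$ blocks, and we call the union of such a run a \emph{window}. Let $M'$ be obtained by resolving the spacers by $C$, and let $M_0$ be obtained by resolving the whole interior $Z$ by $C$.

Partition $E(M')$ into $Z_0$, the windows, and $Z_{m+1}$. Each separation displayed by this ordered partition lies at a spacer, so its connectivity is at most $d'$. On the other hand, $\lambda_{M_0}(Z_0)=d'$. Since $M'$ has a unique $N$-labelling, it follows that the partition is a linked path of order $d'$ in $M'$, on which $C$ restricts to a linking.

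Choose bases $B_1$ and $B_2$ of $M_0$ that contain bases of $Z_0$ and $Z_{m+1}$ respectively. Then $|B_1\cap Z_0|-|B_2\cap Z_0|=d'$, and each $B_i\cup(C\cap Z)$ is a basis of $M$. Fix a window, and apply Lemma~\ref{bases} to the linked path of $M$ whose blocks are those in that window. We obtain a set $C'\subseteq Z$, differing from $C\cap Z$ only on the window, such that $B_1\cup C'$ and $B_2\cup C'$ are bases of $M$. As $C$ and $I$ differ on every block, $C'\ne C\cap Z$. Both $B_1$ and $B_2$ are bases of the minor obtained by resolving $Z$ by $C'$, so $\lambda(Z_0)\ge d'$ in that minor. Thus $C'\cap E(M')$ is another linking in $M'$.

This holds for each of the $f(n,d)\ge f(n,d')$ windows, contradicting Proposition~\ref{switch}.
\end{proof}

\begin{proposition}\label{two}
Let $M$ be a represented matroid in $\T_n$, and let $N_1$ and $N_2$ be minors of $M$, each with at most $s$ elements. Then $M$ has a minor, of size bounded in terms of $n$ and $s$, that has both an $N_1$-labelling and an $N_2$-labelling.
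\end{proposition}

\begin{proof}
Let $M'$ be a minimal minor of $M$ with an $N_i$-labelling $(C_i,D_i)$ for each $i\in\{1,2\}$. Let $Q=E(N_1)\cup E(N_2)$, and let $N_i'$ be obtained from $M'$ by resolving $E(M')-Q$ by $C_i$. By minimality, every $N_1'$-labelling disagrees with every $N_2'$-labelling on every element. So these labellings are unique, and have the form $(C,D)$ and $(D,C)$.

By Theorem~\ref{width}(i), $M'$ has branch-width at most some $k$ depending only on $n$. If $M'$ is sufficiently large, then, by Lemma~\ref{long}, it has a linked path of order at most $k$ and length $2\max_{d\le k}f_1(n,d)$ whose interior avoids $Q$. Let $I$ be a linking. By Lemma~\ref{agree}, there is a block on which both $C$ and $D$ agree with $I$. This is impossible, as the block is non-empty and is partitioned by $C$ and $D$.
\end{proof}

\begin{corollary}\label{threeconn}
Let $M$ be a $3$-connected represented matroid in $\T_n$, with $3$-connected minors $N_1$ and $N_2$, each having at least four and at most $s$ elements. Then $M$ has a $3$-connected minor, of size bounded in terms of $n$ and $s$, whose cross ratios include those of $N_1$ and $N_2$.
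\end{corollary}

\begin{proof}
Let $Q=E(N_1)\cup E(N_2)$. For disjoint two-element subsets $P$ and $P'$ of $Q$, Tutte's Linking Theorem gives a minor on $P\cup P'$ in which $\lambda(P)=2$. Let $\mathcal N$ consist of $N_1$, $N_2$, and one such minor for each choice of $P$ and $P'$. No member of $\mathcal N$ has a loop or a coloop. By repeated use of Proposition~\ref{two}, $M$ has a minor $M'$ of bounded size with an $N$-labelling for every $N\in\mathcal N$. We may assume that no proper minor of $M'$ has this property. It suffices to show that $M'$ is $3$-connected.

Suppose $(S,T)$ is a $1$- or $2$-separation of $M'$. By the choice of $\mathcal N$, we may assume that $|S\cap Q|\le1$. If $\lambda(S)=0$, then an element of $S\cap Q$ would be a loop or a coloop of $N_1$ or $N_2$. So $S$ avoids $Q$, and $M'\ba S$ contradicts minimality. Hence $M'$ is connected, $\lambda(S)=1$, and $|S|\ge2$.

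Choose $e\in S$ with $S\cap Q\subseteq\{e\}$. Let $M''$ be the extension of $M'|T$ in which $e$ is represented by a vector $v$ spanning $\spn S\cap\spn T$. Resolving $S-e$ imposes a linear condition on $u_e$ and the coefficient of $v$. Thus, in the resulting minor, either $e$ is a loop or a coloop, or the minor is equivalent to $M''$. As $M'$ is connected, Tutte's Linking Theorem shows that the latter case occurs. Similarly, resolving all of $S$ gives $M''\ba e$ or $M''/e$. It follows that $M''$ is equivalent to a proper minor of $M'$, and has an $N$-labelling for every $N\in\mathcal N$; a contradiction.
\end{proof}

\section{Bounding the cross ratios}\label{secmain}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{cross}]
Suppose that, for each positive integer $i$, there is a $3$-connected $\F_i$-represented matroid $M_i\in\T_n$ with at least $i$ cross ratios. Fix a non-principal ultrafilter on the positive integers, and say ``almost all'' with reference to it. Let $\F$ be the ultraproduct of the fields $\F_i$. We call the element of $\F$ given by a sequence its \emph{limit}.

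Say that a sequence $(N_i)$ is \emph{bounded} if each $N_i$ is a $3$-connected minor of $M_i$ with at least four elements, and $\sup_i|E(N_i)|$ is finite. Bounded sequences exist, as each $M_i$ has a $U_{2,4}$-minor. Given such a sequence, represent each $N_i$ by a matrix with independent rows. Almost all of these matrices have the same size and the same pattern of vanishing subdeterminants. Their entrywise limit gives an $\F$-represented matroid $N$ whose underlying matroid is that of almost every $N_i$. So $N$ is $3$-connected and $n$-tame. Cross ratios are quotients of products of subdeterminants, in finitely many positions determined by the underlying matroid. Hence the cross ratios of $N$ are precisely the limits of cross ratios of the $N_i$.

By Lemma~\ref{trdeg}, we can choose $(N_i)$ so that the field $\K$ generated by the cross ratios of $N$ has maximum transcendence degree. Only countably many elements of $\F$ are algebraic over $\K$. List them, allowing repetition, as the limits of sequences $(z_{1,i})_i,(z_{2,i})_i,\dotsc$. For each $i$, choose a cross ratio $x_i$ of $M_i$ that is not in $\{z_{j,i}:j<i\}$. The limit $x$ of $(x_i)$ differs from every listed element, so it is transcendental over $\K$.

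Apply Corollary~\ref{threeconn} to $N_i$ and a $U_{2,4}$-minor of $M_i$ with cross ratio $x_i$. This gives a bounded sequence whose limit has $x$, and all the cross ratios of $N$, among its cross ratios. That contradicts the choice of $(N_i)$.
\end{proof}

To pass from cross ratios to partial fields, we use the following form of the presentation of the foundation of a matroid, due to Baker and Lorscheid~\cite[Theorem~A and Section~4]{BL}. It rests on Tutte's Homotopy Theorem and on work of Gelfand, Rybnikov and Stone~\cite{GRS}. The construction of a ring from the relations among cross ratios follows Pendavingh and van Zwam~\cite{PvZ}.

\begin{theorem}\label{foundation}
For each matroid $M$, there is a system of equations, with one variable for each embedded $U_{2,4}$-minor and each ordering of its elements, such that
\begin{enumerate}
\item each equation has the form $x=y$, $x+y=1$ or $\Pi=\pm1$, where $\Pi$ is a possibly empty product of at most three variables;
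\item the cross ratios of any representation of $M$ over a field satisfy the system; and
\item if the system has a solution in the units of a non-zero commutative ring $R$, then $M$ is $\mathbb P(R)$-representable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{list}]
Let $\mathcal R$ consist of the non-zero rings obtained from $\mathbb Z[z_1^{\pm1},\dotsc,z_s^{\pm1}]$, where $0\le s\le c(n)$, by imposing some equations of the forms in Theorem~\ref{foundation}(i). Then $\mathcal R$ is finite.

Let $M$ be a $3$-connected $\F$-represented matroid in $\T_n$, with distinct cross ratios $x_1,\dotsc,x_s$. By Theorem~\ref{cross}, $s\le c(n)$. Let $R$ be obtained by imposing all the equations of these forms that hold for $x_1,\dotsc,x_s$. Then $z_i\mapsto x_i$ defines a homomorphism $R\to\F$, so $R\in\mathcal R$. Replacing each $x_i$ by $z_i$ solves the system of Theorem~\ref{foundation} in $R$, so $M$ is $\mathbb P(R)$-representable. Conversely, a homomorphism $R\to\F$ takes units to non-zero elements, and therefore takes a $\mathbb P(R)$-representation of a matroid to an $\F$-representation.
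\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a field $\F$, let $\mathcal R_\F$ be the set of rings in $\mathcal R$ that have a homomorphism to $\F$. A matroid is $\F$-representable if and only if all its $3$-connected minors are. So, by Theorem~\ref{list}, if $\mathcal R_\F\subseteq\mathcal R_\K$, then every $\F$-representable member of $\T_n$ is $\K$-representable.

Choose a homomorphism to $\F$ from each ring in $\mathcal R_\F$, and let $A$ be the subring of $\F$ generated by their images. As $A$ is finitely generated, its quotient by a maximal ideal is a finite field $\K$, and $\mathcal R_\F\subseteq\mathcal R_\K$. This proves (iii).

Now take $\F=\mathbb C$. A finitely generated subring of $\mathbb C$ has a homomorphism to $\GF(p)$ for infinitely many primes $p$. Choose such a prime for $A$ that exceeds the characteristic of every ring in $\mathcal R$. Then $\mathcal R_{\mathbb C}\subseteq\mathcal R_{\GF(p)}$. Each ring in $\mathcal R_{\GF(p)}$ has characteristic zero, so it has a homomorphism to $\mathbb C$, by the Nullstellensatz. Thus $\mathcal R_{\mathbb C}=\mathcal R_{\GF(p)}$, which proves (iv).

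There are only finitely many sets $\mathcal R_\F$. Hence there is a finite list of finite fields such that each representable member of $\T_n$ is representable over one of them. Part (ii) now follows from Theorem~\ref{width}(i) and (ii).

Finally, the class $\mathcal M(\mathcal F)\cap\T_n$ depends only on the set $\{\mathcal R_\F:\F\in\mathcal F\}$, so there are finitely many such classes. By (iii), each is a minor-closed class of matroids representable over a finite field. By Theorem~\ref{width}(i) and (iii), each has finitely many excluded minors in $\T_n$. An excluded minor for $\mathcal M(\mathcal F)$ that belongs to $\T_n$ is also an excluded minor for $\mathcal M(\mathcal F)\cap\T_n$, and (i) follows.
\end{proof}

Every partial field has a homomorphism to a field~\cite{PvZ}. So Theorem~\ref{main}(iii) and Theorem~\ref{width} also give the following.

\begin{corollary}
For every partial field $\mathbb P$, only finitely many excluded minors for the class of $\mathbb P$-representable matroids belong to $\T_n$.
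\end{corollary}

\begin{thebibliography}{99}

\bibitem{BL} M.~Baker and O.~Lorscheid. Foundations of matroids, Part 1: Matroids without large uniform minors. \emph{Mem. Amer. Math. Soc.}, 2025. arXiv:2008.00014.

\bibitem{BOSW} N.~Brettell, J.~Oxley, C.~Semple, and G.~Whittle. The excluded minors for $2$- and $3$-regular matroids. arXiv:2206.15188.

\bibitem{BWW} N.~Brettell, G.~Whittle, and A.~Williams. $N$-detachable pairs in $3$-connected matroids I: unveiling $X$. \emph{J. Combin. Theory Ser. B}, 141:295--342, 2020.

\bibitem{Frankl} P.~Frankl. An extremal problem for two families of sets. \emph{European J. Combin.}, 3:125--127, 1982.

\bibitem{Geelen} J.~Geelen. Some open problems on excluding a uniform matroid. \emph{Adv. in Appl. Math.}, 41:628--637, 2008.

\bibitem{GGW02} J.~Geelen, B.~Gerards, and G.~Whittle. Branch-width and well-quasi-ordering in matroids and graphs. \emph{J. Combin. Theory Ser. B}, 84:270--290, 2002.

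\bibitem{GGW07} J.~Geelen, B.~Gerards, and G.~Whittle. Excluding a planar graph from $\GF(q)$-representable matroids. \emph{J. Combin. Theory Ser. B}, 97:971--998, 2007.

\bibitem{GGW14} J.~Geelen, B.~Gerards, and G.~Whittle. Solving Rota's conjecture. \emph{Notices Amer. Math. Soc.}, 61:736--743, 2014.

\bibitem{GHW} J.~Geelen, P.~Hlin\v{e}n\'y, and G.~Whittle. Bridging separations in matroids. \emph{SIAM J. Discrete Math.}, 18:638--646, 2005.

\bibitem{GOVW} J.~Geelen, J.~Oxley, D.~Vertigan, and G.~Whittle. Totally free expansions of matroids. \emph{J. Combin. Theory Ser. B}, 84:130--179, 2002.

\bibitem{GW02} J.~Geelen and G.~Whittle. Branch-width and Rota's conjecture. \emph{J. Combin. Theory Ser. B}, 86:315--330, 2002.

\bibitem{GW13} J.~Geelen and G.~Whittle. Inequivalent representations of matroids over prime fields. \emph{Adv. in Appl. Math.}, 51:1--175, 2013.

\bibitem{GRS} I.~M. Gelfand, G.~L. Rybnikov, and D.~A. Stone. Projective orientations of matroids. \emph{Adv. Math.}, 113:118--150, 1995.

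\bibitem{HvZ} T.~Huynh and S.~H.~M. van Zwam. Intertwining connectivities in representable matroids. \emph{SIAM J. Discrete Math.}, 28:188--196, 2014.

\bibitem{Lazarson} T.~Lazarson. The representation problem for independence functions. \emph{J. London Math. Soc.}, 33:21--25, 1958.

\bibitem{Lovasz} L.~Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, pages 45--86. Academic Press, 1977.

\bibitem{MNW} D.~Mayhew, M.~Newman, and G.~Whittle. On excluded minors for real-representability. \emph{J. Combin. Theory Ser. B}, 99:685--689, 2009.

\bibitem{MWZ} D.~Mayhew, G.~Whittle, and S.~H.~M. van Zwam. Stability, fragility, and Rota's Conjecture. \emph{J. Combin. Theory Ser. B}, 102:760--783, 2012.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\bibitem{PvZ} R.~A. Pendavingh and S.~H.~M. van Zwam. Lifts of matroid representations over partial fields. \emph{J. Combin. Theory Ser. B}, 100:36--67, 2010.

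\bibitem{Tutte} W.~T. Tutte. A homotopy theorem for matroids, I, II. \emph{Trans. Amer. Math. Soc.}, 88:144--174, 1958.

\bibitem{Whittle} G.~Whittle. On matroids representable over $\GF(3)$ and other fields. \emph{Trans. Amer. Math. Soc.}, 349:579--603, 1997.

\end{thebibliography}

\end{document}
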